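\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\dv}{\operatorname{div}}

\title[Codimension of self-shrinkers]{Codimension of self-shrinkers with bounded index in Euclidean space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We bound the codimension of a self-shrinker of any dimension by its $F$-index and by the volume of the part where its mean curvature is small. In particular, an $F$-stable $n$-dimensional shrinker with $|H|\geq h$ lies in a linear subspace of dimension at most $5100\,n^3h^{-2}$, whatever its entropy, topology and curvature. The bound holds for integral varifolds, and in this class the volume term cannot be removed. We also show that compact $F$-stable shrinkers of given radius are uniformly close, in the mean, to subspaces of bounded dimension.
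\end{abstract}
\maketitle

\section{Introduction}

The self-shrinkers of dimension $n$ in $\R^N$ are the critical points of the Gaussian area
$$F(\Sigma)=\int_\Sigma d\mu,\qquad d\mu=(4\pi)^{-n/2}e^{-|x|^2/4}\,dV_\Sigma .$$
Equivalently, their mean curvature vector is $H=-x^\perp/2$. They model the singularities of the mean curvature flow, and in that role they need not be smooth. We therefore call \emph{shrinker} any nonzero integral $n$-varifold of polynomial volume growth which is critical for $F$. This includes all complete immersed shrinkers of finite entropy. The entropy $\lambda(\Sigma)$ of a shrinker equals $F(\Sigma)$. We write $d(\Sigma)$ for the dimension of the smallest linear subspace containing $\Sigma$.

Translations and dilations can lower $F$, but they do not remove a singularity. The \emph{$F$-index} $I(\Sigma)$ counts the remaining unstable directions (see Section~\ref{sec:general}), and $\Sigma$ is \emph{$F$-stable} if $I(\Sigma)=0$. Colding and Minicozzi \cite{CM1} introduced $F$-stability in order to identify the generic singularities. They proved that planes and spheres are the only smooth embedded $F$-stable hypersurfaces.

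There is no such classification in higher codimension; for special cases, see \cite{ALW,LL}. A first question is how many dimensions an $F$-stable shrinker can occupy. It was shown in \cite{CM2} that every smooth shrinker satisfies
\begin{equation}\label{eq:CM}
d(\Sigma)\leq C(n)\,\lambda(\Sigma).
\end{equation}
In \cite{CM3}, the same authors proved that a closed $F$-stable surface of genus $\gamma$, with $N\geq C\lambda(\Sigma)$, has entropy at most $C(1+\gamma)$. By \eqref{eq:CM}, a bound of the same form holds for $d(\Sigma)$. They conjectured that this theorem extends to complete entropy-stable shrinkers of every dimension. Their entropy bound rests on Korevaar's eigenvalue estimate for surfaces, which has no purely topological counterpart for $n\geq3$.

Here we estimate $d(\Sigma)$ directly from the second variation, in all dimensions. Our first result says that, once the index is given, only the almost minimal part of $\Sigma$ has to be counted in \eqref{eq:CM}.

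\begin{thm}\label{thm:codim}
Let $\Sigma\subset\R^N$ be an $n$-dimensional shrinker with $F$-index $I$. For $h>0$, let $\Sigma_h$ be the part of $\Sigma$ where $|H|<h$ and $|x|^2\leq 8n+16$, and let $|\Sigma_h|$ be its volume, counted with multiplicity. Then
$$d(\Sigma)\leq \frac{5100\,n^2(n+I)}{h^2}+\frac{4}{(2\pi)^{n/2}}\,|\Sigma_h| .$$
In particular, if $\Sigma$ is $F$-stable and $|H|\geq h$ in the ball $\{|x|^2\le 8n+16\}$, then $d(\Sigma)\leq 5100\,n^3h^{-2}$.
\end{thm}

\begin{rem}
No assumption is made on the topology or on the second fundamental form. Since $|\Sigma_1|\leq C(n)\lambda(\Sigma)$ and $\lambda(\Sigma)\geq1$, the theorem contains \eqref{eq:CM} for $F$-stable shrinkers.
\end{rem}

\begin{rem}
Neither $I$ nor $|\Sigma_h|$ can be left out. Minimal submanifolds of the sphere of radius $\sqrt{2n}$ are shrinkers with $|H|^2=n/2$, and for $n\geq2$ they can span arbitrarily many dimensions. Moreover, Appendix~\ref{sec:book} gives for each $m\geq2$ a singular $F$-stable cone with entropy $m$ and $d(\Sigma)=n-1+m$. Hence, among varifolds, $F$-stability alone does not bound the codimension, and the linear dependence on $|\Sigma_h|$ is optimal.
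\end{rem}

\begin{rem}
Theorem~\ref{thm:codim} does not prove the full conjecture of \cite{CM3}. It gives the codimension bound, with no topological term, when $|\Sigma_h|$ is bounded for some fixed $h$. It gives no bound on the entropy. We also do not know whether the term $|\Sigma_h|$ is needed for smooth shrinkers which are $F$-stable as immersions.
\end{rem}

Theorem~\ref{thm:codim} comes from an inequality which involves nothing but the dimension and the index. Let $\mathcal U\subset L^2(\mu)$ be the space of restrictions of linear functions to $\Sigma$, so that $\dim\mathcal U=d(\Sigma)$.

\begin{thm}\label{thm:trace}
Let $\Sigma\subset\R^N$ be an $n$-dimensional shrinker with $F$-index $I$, and let $u_1,\dots,u_d$ be an orthonormal basis of $\mathcal U$. Then
$$\sum_{i=1}^d\int_\Sigma u_i^2\,\frac{|H|^2}{1+|x|^2}\,d\mu\leq 102\,n(n+I).$$
\end{thm}

\begin{rem}
Averaging the second variation over constant vectors goes back to Simons \cite{Si} and Lawson--Simons \cite{LS}. Products of functions with constant vectors and with $H$ are used in \cite{CM3} to limit the number of small eigenvalues of drift Laplacians; see also \cite[Section 4]{BK}. For a linear function the average over constant vectors is exactly zero, so that this argument says nothing about $d(\Sigma)$. We obtain the missing information by correcting these fields with a multiple of the position vector.
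\end{rem}

For compact shrinkers, an approximate bound holds without any hypothesis on $H$.

\begin{thm}\label{thm:compact}
Let $\Sigma\subset\R^N$ be an $n$-dimensional shrinker with $F$-index $I$, contained in the ball $\{|x|\leq R\}$. For each $k\geq1$ there is a linear subspace $W$ of dimension at most $k$ such that
$$\frac1{|\Sigma|}\int_\Sigma\operatorname{dist}(x,W)^2\,dV_\Sigma\leq C(n,R)\,\frac{1+I}{k},$$
where $C(n,R)$ depends only on $n$ and $R$.
\end{thm}

\subsection*{Plan of the paper}
Section~\ref{sec:general} contains the definition of the index and the variation formulas that we need. None of them involves the second fundamental form. Theorem~\ref{thm:trace} is proved in Section~\ref{sec:trace}, and Theorems~\ref{thm:codim} and \ref{thm:compact} are deduced from it in Section~\ref{sec:codim}. The stable cones are described in the appendix.

\section{Some general facts about shrinkers and their second variation}\label{sec:general}

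A function or vector field on $\R^N$ is \emph{admissible} if it is smooth and if it and all its derivatives grow at most polynomially. We denote by $D$ the ambient derivative, and by $\nabla$ and $\dv$ the gradient and divergence along $\Sigma$. The tangential and normal parts of a vector $y$ are $y^T$ and $y^\perp$. We fix an orthonormal basis $E_1,\dots,E_N$ of $\R^N$, with coordinates $x_k$, and we set
$$\omega=|x^\perp|^2=4|H|^2,\qquad s=n-\tfrac12|x|^2,\qquad \delta Z=\dv Z-\tfrac12\,x\cdot Z .$$
Integrals are taken over $\Sigma$ with respect to $\mu$, unless another measure is indicated.

The shrinker equation says that
\begin{equation}\label{eq:first}
\int\delta Z=0\qquad\text{for each admissible field }Z.
\end{equation}
For $Z=gx$ this reads
\begin{equation}\label{eq:radial}
\int(\nabla g\cdot x+gs)=0 .
\end{equation}

\begin{lemma}\label{lem:linear}
Each $u\in\mathcal U$ satisfies
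$$\int u=0,\qquad \int|\nabla u|^2=\frac12\int u^2,\qquad \int u^2|x|^2\leq(4n+8)\int u^2 .$$
\end{lemma}

\begin{proof}
Write $u=\xi\cdot x$. The two equalities are \eqref{eq:first} for $Z=\xi$ and $Z=u\xi$. By \eqref{eq:radial} with $g=u^2$,
$$\frac12\int u^2|x|^2=\int\big(nu^2+2u\nabla u\cdot x\big)\leq\int\Big(nu^2+\frac14u^2|x|^2+4|\nabla u|^2\Big),$$
which gives the inequality.
\end{proof}

Let $\tau_1,\dots,\tau_n$ be an orthonormal basis of the tangent plane, and write $D_\alpha=D_{\tau_\alpha}$. The usual expansion of the Jacobian of $x\mapsto x+tZ(x)$ (see \cite[\S 9]{Simon}), multiplied by that of the Gaussian weight, shows that the second variation of $F$ is
\begin{equation}\label{eq:Q}
Q(Z)=\int\Big(\sum_\alpha|(D_\alpha Z)^\perp|^2-\sum_{\alpha,\beta}(\tau_\alpha\cdot D_\beta Z)(\tau_\beta\cdot D_\alpha Z)+(\delta Z)^2-\frac12|Z|^2\Big).
\end{equation}
The associated bilinear form is also denoted by $Q$. With $|\nabla Z|^2=\sum_\alpha|D_\alpha Z|^2$, we have
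\begin{equation}\label{eq:Qlower}
Q(Z)\geq-\int\Big(|\nabla Z|^2+\frac12|Z|^2\Big).
\end{equation}

The $F$-index $I(\Sigma)$ is the maximal dimension of a space of smooth compactly supported fields $Z$ which satisfy
\begin{equation}\label{eq:orth}
\int Z^\perp=0,\qquad\int Z\cdot x^\perp=0,
\end{equation}
and on which $Q$ is negative definite. We may assume that it is finite. Allowing all admissible fields gives the same number. Indeed, a cutoff near infinity changes \eqref{eq:Q} and \eqref{eq:orth} arbitrarily little, and the finitely many conditions \eqref{eq:orth} can be restored by a small compactly supported correction.

If $\Sigma$ is a smooth immersed shrinker, then $Q(Z)$ is the second variation in the normal direction $Z^\perp$. Thus $I(\Sigma)$ is at most the $F$-index defined by means of all normal sections, as in \cite{CM3}, and our theorems hold for that index as well.

\begin{lemma}\label{lem:identities}
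Let $Z$, $f$ and $g$ be admissible, and let $y\in\R^N$. Then
\begin{gather}
Q(Z,y)=-\frac12\int Z\cdot y^\perp,\qquad Q(Z,x)=-\int Z\cdot x^\perp,\label{eq:sym}\\
\sum_kQ(fE_k)=(N-n)\int\Big(|\nabla f|^2-\frac12f^2\Big),\label{eq:fE}\\
Q(fx)=\int\big(|\nabla f|^2-f^2\big)\,\omega,\label{eq:fx}\\
\sum_kQ(fE_k,\,gx_kx)=\int\Big(\nabla f\cdot\nabla g-\frac12fg\Big)\,\omega.\label{eq:cross}
\end{gather}
In particular, $\int x^\perp=0$.
\end{lemma}

For smooth shrinkers, \eqref{eq:sym}--\eqref{eq:fx} are contained in \cite{CM3}. The proof below uses only \eqref{eq:first}.

\begin{proof}
By \eqref{eq:Q},
\begin{align*}
Q(Z,y)&=-\frac12\int\big((x\cdot y)\,\delta Z+Z\cdot y\big),\\
Q(Z,x)&=\int\Big(-\dv Z+s\,\delta Z-\frac12Z\cdot x\Big).
\end{align*}
Applying \eqref{eq:first} to $(x\cdot y)Z$, to $sZ$ and to $Z$ gives
$$\int(x\cdot y)\delta Z=-\int Z\cdot y^T,\qquad\int s\,\delta Z=\int Z\cdot x^T,\qquad\int\dv Z=\frac12\int Z\cdot x.$$
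This proves \eqref{eq:sym}. Comparing the two resulting expressions for $Q(x,y)$, we find $\int x^\perp=0$.

Set $p=\nabla f\cdot x$ and $q=\nabla g\cdot x$. Then
$$\sum_kQ(fE_k)=\int\Big((N-n)|\nabla f|^2-|\nabla f|^2+\big|\nabla f-\tfrac12fx\big|^2-\frac N2f^2\Big).$$
By \eqref{eq:radial} for the function $f^2$, we have $\int(-fp+\frac14f^2|x|^2)=\frac n2\int f^2$, and \eqref{eq:fE} follows.

Next,
\begin{align*}
Q(fx)&=\int\Big(|\nabla f|^2\omega-(p^2+2fp+nf^2)+(p+fs)^2-\frac12f^2|x|^2\Big)\\
&=\int\Big(|\nabla f|^2\omega+2fp(s-1)+f^2s(s-1)-f^2|x|^2\Big).
\end{align*}
By \eqref{eq:radial} for the function $f^2(s-1)$, the two middle terms integrate to $\int f^2|x^T|^2$. This is \eqref{eq:fx}.

Finally, we have
$$\delta(fE_k)=E_k\cdot\big(\nabla f-\tfrac12fx\big),\qquad\delta(gx_kx)=E_k\cdot\big((q+gs)x+gx^T\big).$$
After summation over $k$, the four terms of \eqref{eq:Q} contribute to the left-hand side of \eqref{eq:cross} the integrands
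\begin{gather*}
(\nabla f\cdot\nabla g)\,\omega,\qquad -pq-(n+1)gp,\\
(q+gs)\big(p-\tfrac12f|x|^2\big)+g\big(p-\tfrac12f|x^T|^2\big),\qquad-\tfrac12fg|x|^2 .
\end{gather*}
The last three add up to
$$-\tfrac12|x|^2(gp+fq+fgs)-\tfrac12fg\big(|x^T|^2+|x|^2\big).$$
By \eqref{eq:radial} for the function $fg|x|^2$, the first part of this expression has integral $\int fg|x^T|^2$. The whole expression therefore has integral $-\frac12\int fg\,\omega$.
\end{proof}

\section{The trace inequality for general shrinkers}\label{sec:trace}

\subsection{Some linear algebra}
We will compare the trace of $Q$ over a family of test fields with the number of its negative directions. The translations alone may account for $N$ such directions, which is far too many. The next lemma replaces them by a term that can be controlled with Bessel's inequality.

\begin{lemma}\label{lem:algebra}
Let $Z_1,\dots,Z_l$ be admissible fields, and let $K\geq0$ be such that $Q(\sum_jc_jZ_j)\geq-K|c|^2$ for all $c\in\R^l$. Then
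$$\sum_jQ(Z_j)\geq-K(I+2n)-\frac1{F(\Sigma)}\sum_j\Big|\int Z_j^\perp\Big|^2 .$$
\end{lemma}

\begin{proof}
Write $F=F(\Sigma)$ and $\widehat Q(Z)=Q(Z)+F^{-1}|\int Z^\perp|^2$. We claim that $\widehat Q$ has index at most $I+2n$.

Choose an orthonormal basis $y_1,\dots,y_N$ of $\R^N$ which diagonalizes the form $y\mapsto\int|y^\perp|^2$, with eigenvalues $\gamma_k\in[0,F]$. Since $\sum_k(F-\gamma_k)=nF$, at most $2n-1$ indices satisfy $\gamma_k<F/2$. Call them exceptional. Given $Z$, set $\beta_k=\int Z\cdot y_k^\perp$. Suppose that $\int Z\cdot x^\perp=0$ and that $\beta_k=0$ for each exceptional $k$. These are at most $2n$ linear conditions. Define
$$Z_0=Z-\sum_{\gamma_k\geq F/2}\frac{\beta_k}{\gamma_k}\,y_k .$$
As $\int x^\perp=0$, the field $Z_0$ satisfies \eqref{eq:orth}. By \eqref{eq:sym},
$$Q(Z_0)=Q(Z)+\frac12\sum_{\gamma_k\geq F/2}\frac{\beta_k^2}{\gamma_k}\leq\widehat Q(Z).$$
A space of such fields on which $\widehat Q$ is negative definite is therefore mapped injectively by $Z\mapsto Z_0$ to a space on which $Q$ is negative definite. Its dimension is at most $I$, which proves the claim.

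The form $c\mapsto\widehat Q(\sum_jc_jZ_j)$ thus has at most $I+2n$ negative eigenvalues, and each of them is at least $-K$. Its trace is at least $-K(I+2n)$.
\end{proof}

\subsection{Proof of the trace inequality}
We use two families of test fields. The first shows that, for the weight $|H|^2$, the linear functions have an average Rayleigh quotient of at least $1$. The second shows that this average is smaller than $1$ by a definite amount. Both statements hold up to an error controlled by $n$ and $I$, so the total weighted mass cannot be much larger than this error.

\begin{proof}[Proof of Theorem~\ref{thm:trace}]
Set
$$\psi=(1+|x|^2)^{-1/2},\qquad\theta=\psi x,\qquad\theta_k=\psi x_k,\qquad v_i=\psi u_i .$$
Then $|\theta|\leq1$ and $|D\psi|\leq\psi/2$. Moreover $D\theta=\psi(\mathrm{Id}-\theta\otimes\theta)$ has operator norm at most $1$. Let
$$a=\sum_i\int v_i^2\,\omega,\qquad b=\sum_i\int|\nabla v_i|^2\,\omega,\qquad m=I+2n .$$
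We have to show that $a\leq408\,n(n+I)$.

\medskip\noindent
\textbf{First step.} Consider the fields $v_ix$. If $u=\sum_ic_iu_i$, then by \eqref{eq:fx} and $\psi^2\omega\leq1$,
$$Q(\psi ux)\geq-\int u^2\psi^2\omega\geq-|c|^2 .$$
Bessel's inequality, applied to each component of $\theta^\perp$, gives
$$\sum_i\Big|\int u_i\theta^\perp\Big|^2\leq\int|\theta^\perp|^2\leq F(\Sigma).$$
Since $\sum_iQ(v_ix)=b-a$, Lemma~\ref{lem:algebra} yields
\begin{equation}\label{eq:step1}
b\geq a-(m+1).
\end{equation}

\medskip\noindent
\textbf{Second step.} Let $t=\frac1{8(n+1)}$ and define
$$Z_{ik}=u_i\,(E_k-t\,\theta_k\theta),\qquad1\leq i\leq d,\quad1\leq k\leq N.$$
We check that Lemma~\ref{lem:algebra} applies to these fields with $K=2$. A linear combination $Z=\sum c_{ik}Z_{ik}$ has the form
$$Z=U-t(U\cdot\theta)\theta,\qquad U=\sum_{i,k}c_{ik}u_iE_k .$$
By Lemma~\ref{lem:linear}, $\int|U|^2=|c|^2$ and $\int|\nabla U|^2=|c|^2/2$. We have $|Z|\leq|U|$ and
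$$D_\alpha Z=(\mathrm{Id}-t\,\theta\otimes\theta)D_\alpha U-t(U\cdot D_\alpha\theta)\theta-t(U\cdot\theta)D_\alpha\theta .$$
Hence $|\nabla Z|\leq|\nabla U|+2t\sqrt n\,|U|\leq|\nabla U|+|U|/2$, and so $\int|\nabla Z|^2\leq\frac32|c|^2$. By \eqref{eq:Qlower}, $Q(Z)\geq-2|c|^2$.

Because $\int u_i=0$ and $E_k^\perp=E_k-E_k^T$,
$$\int Z_{ik}^\perp=-\int u_i\,\big(E_k^T+t\,\theta_k\theta^\perp\big).$$
This is what makes the error independent of $N$. Indeed, by Bessel's inequality,
$$\sum_{i,k}\Big|\int Z_{ik}^\perp\Big|^2\leq\int\big(n+t^2|\theta|^2|\theta^\perp|^2\big)\leq(n+1)F(\Sigma).$$
Lemma~\ref{lem:algebra} now gives
\begin{equation}\label{eq:step2}
\sum_{i,k}Q(Z_{ik})\geq-(2m+n+1).
\end{equation}

\medskip\noindent
\textbf{Third step.} We estimate the same sum from above. Since
$$u_i\theta_k\theta=(\psi^2u_i)\,x_kx=(v_i\theta_k)\,x,$$
it equals
$$\sum_{i,k}Q(u_iE_k)-2t\sum_{i,k}Q\big(u_iE_k,\psi^2u_ix_kx\big)+t^2\sum_{i,k}Q(v_i\theta_kx).$$
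The first sum vanishes, by \eqref{eq:fE} and Lemma~\ref{lem:linear}. For the second, note that
$$\nabla u_i\cdot\nabla(\psi^2u_i)=|\nabla v_i|^2-u_i^2|\nabla\psi|^2\geq|\nabla v_i|^2-\tfrac14v_i^2 .$$
By \eqref{eq:cross}, the second sum is at least $b-\frac34a$. For the third, we have
$$\sum_k|\nabla(v_i\theta_k)|^2\leq2|\nabla v_i|^2+2nv_i^2 .$$
By \eqref{eq:fx}, the third sum is at most $2b+2na$. Altogether,
\begin{equation}\label{eq:step3}
\sum_{i,k}Q(Z_{ik})\leq-2t\Big((1-t)\,b-\Big(\frac34+nt\Big)a\Big).
\end{equation}

\medskip\noindent
\textbf{Conclusion of the proof.} By \eqref{eq:step1} and the choice of $t$,
$$(1-t)\,b-\Big(\frac34+nt\Big)a\geq\Big(\frac14-(n+1)t\Big)a-(m+1)=\frac a8-(m+1).$$
Combining this with \eqref{eq:step2} and \eqref{eq:step3}, we obtain
$$a\leq8(m+1)+32(n+1)(2m+n+1).$$
Now $m+1\leq3(n+I)$, $n+1\leq2n$ and $2m+n+1\leq6(n+I)$. Therefore $a\leq408\,n(n+I)$.
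\end{proof}

\section{Upper bounds for the codimension}\label{sec:codim}

\subsection{Proof of the bound for general shrinkers}
Let $\rho=\sum_iu_i^2$, so that $\int\rho=d(\Sigma)$. Theorem~\ref{thm:trace} controls $\rho$ where $|H|\geq h$. On the rest of $\Sigma$ we use a pointwise bound, in the manner of the dimension estimates of \cite{Li,CM2}. It is a known consequence of Huisken's monotonicity formula \cite{Hu} with a weight (see \cite{Ec}), and we include the short proof.

\begin{lemma}\label{lem:pointwise}
As measures on $\Sigma$, we have $\rho\,d\mu\leq2(2\pi)^{-n/2}\,dV_\Sigma$.
\end{lemma}

\begin{proof}
Let $x_0$ be a point where $\Sigma$ has an approximate tangent plane of multiplicity at least $1$. Almost every point is of this kind. For $t<-1$, consider $M_t=\sqrt{-t}\,\Sigma$, whose mean curvature is $H=x^\perp/(2t)$, and
$$\Phi(x,t)=\big(4\pi(-1-t)\big)^{-n/2}\exp\Big(-\frac{|x-x_0|^2}{4(-1-t)}\Big).$$
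Let $u$ be linear, $w=u^2$ and $\phi=w\Phi$. By scaling and the first variation formula for the field $\phi x$,
\begin{align*}
\frac d{dt}\int_{M_t}\phi\,dV&=\int_{M_t}\Big(\partial_t\phi+\frac{n\phi+x\cdot D\phi}{2t}\Big)dV\\
&=\int_{M_t}\big(\partial_t\phi+H\cdot D\phi-|H|^2\phi\big)\,dV .
\end{align*}
Add to this the identity $\int_{M_t}(\dv Y+H\cdot Y)\,dV=0$ for $Y=wD\Phi-\Phi Dw$. Since $\partial_t\Phi+\dv D\Phi=-|(D\Phi)^\perp|^2/\Phi$ and $\dv Dw=2|\nabla u|^2$, the result is
$$\frac d{dt}\int_{M_t}\phi\,dV=-\int_{M_t}\Big(u^2\Big|H-\frac{(D\Phi)^\perp}\Phi\Big|^2+2|\nabla u|^2\Big)\Phi\,dV\leq0 .$$
By the choice of $x_0$, the limit of $\int_{M_t}\phi\,dV$ as $t\nearrow-1$ is at least $u(x_0)^2$. Comparing with $t=-2$ and using $|\sqrt2x-x_0|^2\geq|x|^2-|x_0|^2$, we get
$$u(x_0)^2\leq2^{\frac n2+1}e^{|x_0|^2/4}\int_\Sigma u^2\,d\mu .$$
The choice $u=\sum_iu_i(x_0)u_i$ gives $\rho(x_0)\leq2^{\frac n2+1}e^{|x_0|^2/4}$, which is the claim.
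\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:codim}]
Let $B=\{|x|^2\leq8n+16\}$. By Lemma~\ref{lem:linear}, $\int\rho|x|^2\leq(4n+8)\,d(\Sigma)$, so at least half of the mass of $\rho\,d\mu$ lies in $B$. Using Theorem~\ref{thm:trace} and Lemma~\ref{lem:pointwise},
\begin{align*}
\frac{d(\Sigma)}2&\leq\frac{8n+17}{h^2}\int\rho\,\frac{|H|^2}{1+|x|^2}+\int_{\Sigma_h}\rho\,d\mu\\
&\leq\frac{102\,n(8n+17)(n+I)}{h^2}+\frac2{(2\pi)^{n/2}}\,|\Sigma_h| .
\end{align*}
It remains to note that $8n+17\leq25n$.
\end{proof}

\subsection{Proof of the bound for compact shrinkers}

\begin{proof}[Proof of Theorem~\ref{thm:compact}]
By Theorem~\ref{thm:trace}, the nonnegative form $u\mapsto\int u^2\psi^2\omega$ on $\mathcal U$ has trace at most $408\,n(n+I)$. Hence it is bounded by $408\,n(n+I)k^{-1}\int u^2$ on a subspace of codimension at most $k$. The vectors $\xi\in\R^N$ for which $\xi\cdot x$ belongs to this subspace form a space $W^\perp$, with $\dim W\leq k$.

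Let $z$ be the orthogonal projection of $x$ to $W^\perp$, so that $|z|=\operatorname{dist}(x,W)$, and let $J=\int_\Sigma|z|^2\,dV_\Sigma$. Summing over an orthonormal basis of $W^\perp$ and using $|x|\leq R$, we find
$$\int_\Sigma|z|^2\omega\,dV_\Sigma\leq\varepsilon J,\qquad\varepsilon=\frac{408\,n(n+I)(1+R^2)e^{R^2/4}}k .$$
The first variation formula for the field $|z|^2x$ reads
$$\int_\Sigma\big(n|z|^2+2z\cdot x^T\big)\,dV_\Sigma=\frac12\int_\Sigma|z|^2\omega\,dV_\Sigma .$$
Since $z\cdot x^T=|z|^2-z\cdot x^\perp$ and $|z||x^\perp|\leq R^2$, it follows that
$$(n+2)J\leq\Big(2+\frac{R^2}2\Big)\int_\Sigma|z||x^\perp|\,dV_\Sigma\leq\Big(2+\frac{R^2}2\Big)\big(\varepsilon J|\Sigma|\big)^{1/2}.$$
Thus $J\leq(n+2)^{-2}(2+R^2/2)^2\,\varepsilon\,|\Sigma|$.
\end{proof}

\appendix
\section{Orthogonal planes with a common axis are $F$-stable}\label{sec:book}

Let $m\geq2$ and let $e_1,\dots,e_m$ be the standard basis of $\R^m$. In $\R^{n-1}\times\R^m$, consider the $n$-planes $P_i=\R^{n-1}\times\R e_i$. Their union $\Sigma$, with multiplicity one, is a shrinker with $H=0$, $F(\Sigma)=m$ and $d(\Sigma)=n-1+m$. In particular $|\Sigma_h|=c(n)\,m$ for every $h>0$.

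\begin{prop}
The varifold $\Sigma$ has $F$-index $0$.
\end{prop}

\begin{proof}
Let $Z$ be a compactly supported field satisfying \eqref{eq:orth}, and let $f_j=Z\cdot e_j$. Each $P_i$ is a smooth, totally geodesic shrinker, so that
$$Q(Z)=\sum_j\sum_{i\neq j}\int_{P_i}\Big(|\nabla f_j|^2-\frac12f_j^2\Big)d\mu .$$
Fix $j$. By \eqref{eq:orth}, $\sum_{i\neq j}\int_{P_i}f_j\,d\mu=0$. The union of the planes $P_i$, $i\neq j$, consists of $l=2(m-1)$ copies of the half-space $\R^{n-1}\times[0,\infty)$. The restrictions $g_1,\dots,g_l$ of $f_j$ to these copies agree on the boundary. Let $\bar g$ be their average, and let $\mathcal E(g)=\int(|\nabla g|^2-g^2/2)\,d\mu$ on the half-space. Then
$$\sum_r\mathcal E(g_r)=l\,\mathcal E(\bar g)+\sum_r\mathcal E(g_r-\bar g).$$
The function $\bar g$ has mean zero, and we extend it evenly to $\R^n$. Each $g_r-\bar g$ vanishes on the boundary, and we extend it oddly. All these extensions are Lipschitz and have mean zero. The Poincar\'e inequality for the weight $e^{-|x|^2/4}$ on $\R^n$ shows that every term on the right is nonnegative. Summing over $j$ gives $Q(Z)\geq0$.
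\end{proof}

The proof uses the fact that an ambient vector field keeps the planes attached along their axis. For $m\geq3$, the immersion of the disjoint union of the planes is not $F$-stable, so this example leaves the smooth case open.

\end{document}
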